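# A short self-contained proof of the Couillet–Tiomoko–Zozor–Moisan theorem on covariance distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Couillet, Tiomoko, Zozor and Moisan showed that a contour integral built from two sample covariance matrices consistently estimates $\frac1p\operatorname{tr}f(C_1^{-1}C_2)$ when the dimension $p$ is proportional to the sample sizes. We give a short proof that uses no theorem of random matrix theory. One leave-one-out computation with the positive matrix $\hat C_1+\hat C_2$ gives an identity on the negative real axis. That identity forces the limiting change of variable to be injective, and Cauchy's formula finishes the proof. We also make explicit a condition on the contour that is tacit in the original statement, and show that it cannot be omitted.

## 1. The theorem

For $a=1,2$, let $C_a$ be a deterministic positive definite $p\times p$ matrix. Let $x^{(a)}_j=C_a^{1/2}\xi^{(a)}_j$, $1\le j\le n_a$, be random vectors in $\mathbb R^p$ or $\mathbb C^p$, and put $\hat C_a=\frac1{n_a}\sum_j x^{(a)}_jx^{(a)*}_j$. We let $p\to\infty$ under the following assumptions.

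- **(A1)** The entries of all the $\xi^{(a)}_j$ are independent, with mean $0$, variance $1$ and fourth absolute moment at most a constant $\kappa$.
- **(A2)** $c_a:=p/n_a<1$ and $c_a\to\gamma_a\in(0,1)$.
- **(A3)** The norms $\|C_a\|$ and $\|C_a^{-1}\|$ are bounded, and the eigenvalue distribution $\nu_p$ of $C_1^{-1}C_2$ converges weakly to a probability measure $\nu$.

These are the assumptions of [1], except that the entries need not be identically distributed. By (A3), the $\nu_p$ and $\nu$ are supported in a fixed compact subset of $(0,\infty)$.

Let $\mu_p$ be the eigenvalue distribution of $\hat C_1^{-1}\hat C_2$ and let $m_p(z)=\int(t-z)^{-1}d\mu_p(t)$. Define
$$
\varphi_p(z)=z+c_1z^2m_p(z),\qquad \psi_p(z)=1-c_2-c_2zm_p(z),\qquad h_p=\varphi_p/\psi_p,
$$
$$
I_p(f,\Gamma)=\frac1{2\pi i}\oint_\Gamma f(h_p(z))\left(\frac{\varphi_p'(z)}{\varphi_p(z)}-\frac{\psi_p'(z)}{\psi_p(z)}\right)\frac{\psi_p(z)}{c_2}\,dz .
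$$

Write $H=\{\operatorname{Re}z>0\}$. A *surrounding contour* is a positively oriented, piecewise smooth Jordan curve $\Gamma\subset H$ whose interior contains a compact set $K\subset(0,\infty)$ such that, for all large $p$, $\mu_p$ is defined and supported in $K$. The contour may depend on the outcome, but not on $p$.

**Theorem.** *Under (A1)–(A3), the following holds almost surely. Let $U=H$, or more generally let $U$ be a simply connected domain containing $H$, and let $f$ be holomorphic on $U$. Let $\Gamma$ be a surrounding contour on which $f\circ h_p$ is defined, that is,*
$$
h_p(\Gamma)\subset U\quad\text{for all large }p. \tag{1}
$$
*Then $I_p(f,\Gamma)-\int f\,d\nu_p\to0$.*

The case $U=H$ is Theorem 1 of [1]. Condition (1), which is tacit there, says only that $f$ is evaluated where it is assumed to be holomorphic. Section 6 shows that the statement is false without it. It also shows that (1) always holds for contours close enough to the positive axis, and for every surrounding contour when $f$ is holomorphic off $(-\infty,0]$.

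As in [1], the contour is part of the hypothesis. Surrounding contours exist almost surely when the entries of each sample come from a fixed infinite i.i.d. array. Indeed, by the Bai–Yin theorem [2], the extreme eigenvalues of $C_a^{-1/2}\hat C_aC_a^{-1/2}$ then converge almost surely to $(1\pm\sqrt{\gamma_a})^2$. The proof of the Theorem does not use this fact.

## 2. Earlier work and what is new

The proof in [1] follows the contour method of Mestre [3] and of Couillet, Silverstein, Bai and Debbah [4]. A textbook account is in [5, §3.2], and we know of no essentially different proof. It passes from $\nu$ to the limit of $\mu_p$ through an intermediate limiting spectrum, and rests on three substantial results:

- the Silverstein–Bai limit theorem [6], applied twice, once conditionally on a sample;
- the Silverstein–Choi analysis of limiting supports [7], applied twice to follow the contour through two changes of variable;
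- the Bai–Silverstein theorem on the absence of eigenvalues outside the support [8].

The limit of $\mu_p$ was characterized earlier by Zheng, Bai and Yao [9, Theorem 2.1]. For the one-sample problem, Deitmar [10] has since obtained estimators with convergence rates.

**What is new** is a proof that uses none of these results and does not reprove them. It treats both samples at once and makes a single change of variable. It needs no intermediate spectrum, no existence or uniqueness theorem for a fixed-point equation, no random resolvent estimate at a complex point, and no description of a limiting support. The analysis of condition (1) in Section 6 also appears to be new.

The individual devices have precedents. The leave-one-out computation is of the kind used in [6], in Yaskov's short proof of the Marchenko–Pastur theorem [11], and, for mixtures at a real spectral parameter, by Louart and Couillet [12]. The identity $M=N\circ h$ below is a subordination relation in the sense of Biane [13]. Its one-sample analogue and the resulting injectivity on the upper half-plane are well known; see [10, §1.2]. The use of Stieltjes inversion at the end of Lemma 2 follows an idea in [7].

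Besides textbook complex analysis, we use two standard inequalities.

**(Q)** If $\xi$ is a vector as in (A1) and $B$ is a deterministic matrix, then
$$
\mathbb E|\xi^*B\xi-\operatorname{tr}B|^2\le(\kappa-1)\sum_i|B_{ii}|^2+2\sum_{i\ne k}|B_{ik}|^2\le(\kappa+1)\,p\,\|B\|^2 .
$$
This follows by expanding the square.

**(M)** (McDiarmid [14].) Let $Z$ be a real function of $n$ independent random vectors that changes by at most $b$ when one vector is changed. Then
$$
\mathbb P(|Z-\mathbb EZ|\ge\delta)\le2\exp\big(-2\delta^2/(nb^2)\big).
$$

## 3. An identity on the negative axis

Put
$$
M_p(z)=\int\frac{t\,d\mu_p(t)}{t-z}=1+zm_p(z),\qquad N_p(w)=\int\frac{t\,d\nu_p(t)}{t-w}.
$$
In this notation,
$$
h_p(z)=z\,\frac{1-c_1+c_1M_p(z)}{1-c_2M_p(z)},\qquad
I_p(f,\Gamma)=\frac1{2\pi i}\oint_\Gamma f(h_p)\Big(\frac1{c_2}-M_p\Big)\frac{h_p'}{h_p}\,dz. \tag{2}
$$
The next lemma is the only probabilistic step.

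**Lemma 1.** *For each $s>0$, almost surely $M_p(-s)-N_p(h_p(-s))\to0$ along those $p$ for which $\hat C_1$ is invertible.*

*Proof.* Multiplying the first sample by $\sqrt s$ divides the eigenvalues of both $\hat C_1^{-1}\hat C_2$ and $C_1^{-1}C_2$ by $s$. So we may take $s=1$.

Let $\tau=\frac1p\operatorname{tr}$ and $\varepsilon=p^{-1/4}$, and set
$$
Q=(\hat C_1+\hat C_2+\varepsilon I)^{-1},\qquad u_a=\tau(Q\hat C_a)\in[0,1],\qquad\theta_a=1-c_a\mathbb Eu_a\in[1-c_a,1].
$$
Write $\hat C_a=\sum_{j\in J_a}y_jy_j^*$, where $J_1,J_2$ are disjoint index sets and the $y_j$, $j\in J_a$, are the vectors of sample $a$ divided by $\sqrt{n_a}$. Define $Q_j$ like $Q$, but with $y_j$ deleted. Then $Q_j$ is independent of $y_j$, and $0\le Q\le Q_j\le\varepsilon^{-1}I$. With $\ell_j=y_j^*Qy_j\in[0,1]$, the Sherman–Morrison formula gives
$$
Qy_j=(1-\ell_j)Q_jy_j,\qquad Q_j-Q=(1-\ell_j)Q_jy_jy_j^*Q_j. \tag{3}
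$$

*Step 1: $u_a$ concentrates.* Fix $j\in J_1\cup J_2$, and let $A$ be $\hat C_a$ with the term $y_jy_j^*$ deleted if it occurs. Since $0\le A\le Q_j^{-1}$, (3) gives $0\le\operatorname{tr}((Q_j-Q)A)\le\ell_j$. Also $\operatorname{tr}(Q(\hat C_a-A))$ is $0$ or $\ell_j$. Hence $pu_a$ is within $1$ of $\operatorname{tr}(Q_jA)$, which does not depend on $y_j$. So (M) applies with $b=2/p$ and $n=n_1+n_2=O(p)$, and yields
$$
u_a-\mathbb Eu_a\to0\ \text{ a.s.},\qquad\mathbb E|u_a-\mathbb Eu_a|=O(p^{-1/2})=O(\varepsilon^2). \tag{4}
$$

*Step 2: next to $Q$, the matrix $\hat C_a$ can be replaced by $\theta_aC_a$.* Write $X\approx Y$ if $\mathbb E|X-Y|=O(\varepsilon)$. Let $D$ be deterministic with $\|D\|=O(1)$. Uniformly in $j\in J_a$,
$$
y_j^*DQ_jy_j\approx c_a\tau(DQ_jC_a)\approx c_a\tau(DQC_a).
$$
The first relation is (Q), applied conditionally on $Q_j$; the error is $O(p^{-1/2}\varepsilon^{-1})=O(\varepsilon)$. The second holds because $Q_j-Q$ has rank at most one and norm at most $\varepsilon^{-1}$. Using (3) and $\sum_{j\in J_a}\ell_j=pu_a$, we get
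$$
\tau(DQ\hat C_a)=\frac1p\sum_{j\in J_a}(1-\ell_j)\,y_j^*DQ_jy_j\approx(1-c_au_a)\,\tau(DQC_a)\approx\theta_a\,\tau(DQC_a). \tag{5}
$$
The last relation uses (4) and $|\tau(DQC_a)|=O(\varepsilon^{-1})$.

*Step 3: add the two samples.* The matrix $T=\theta_1C_1+\theta_2C_2+\varepsilon I$ is deterministic, and $\|T^{-1}\|=O(1)$ by (A2) and (A3). Summing (5) over $a$ and adding $\varepsilon\tau(DQ)$ gives $\tau(D)\approx\tau(DQT)$. The choices $D=T^{-1}$ and $D=T^{-1}C_2$ give
$$
\tau(Q)\approx\tau(T^{-1})=O(1),\qquad\tau(QC_2)\approx\tau(T^{-1}C_2).
$$
The first of these shows that
$$
\mathbb Eu_1+\mathbb Eu_2=1-\varepsilon\,\mathbb E\tau(Q)=1+O(\varepsilon). \tag{6}
$$
The second, together with (5) for $D=I$, shows that
$$
\mathbb Eu_2=\theta_2\,\tau\big((\theta_1C_1+\theta_2C_2)^{-1}C_2\big)+O(\varepsilon)=N_p(-\theta_1/\theta_2)+O(\varepsilon). \tag{7}
$$

*Step 4: remove $\varepsilon$.* We have $M_p(-1)=\tau\big((\hat C_1+\hat C_2)^{-1}\hat C_2\big)$ and $Q\le(\hat C_1+\hat C_2)^{-1}$. Therefore
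$$
u_2\le M_p(-1)\le1-u_1 .
$$
By (4) and (6), almost surely $M_p(-1)=\mathbb Eu_2+o(1)=1-\mathbb Eu_1+o(1)$. Then (2) gives $h_p(-1)=-\theta_1/\theta_2+o(1)$. The functions $N_p$ are uniformly Lipschitz on $(-\infty,0]$ by (A3), so (7) proves the lemma. ∎

## 4. The identity forces injectivity

Let $\mu$ be a probability measure on a compact set $K\subset(0,\infty)$. Put
$$
M(z)=\int\frac{t\,d\mu(t)}{t-z},\qquad N(w)=\int\frac{t\,d\nu(t)}{t-w},\qquad R(m)=\frac{1-\gamma_1+\gamma_1m}{1-\gamma_2m},
$$
$$
h(z)=z\,R(M(z)),\qquad g(w)=\frac{w}{R(N(w))}.
$$
The function $h$ is meromorphic on $\hat{\mathbb C}\setminus K$, where $\hat{\mathbb C}$ is the Riemann sphere, and it takes real points to $\mathbb R\cup\{\infty\}$. Since $M(0)=1$ and $M(\infty)=0$, we have $h(0)=0$ and $h(z)\sim(1-\gamma_1)z$ at infinity.

**Lemma 2.** *Suppose that $M=N\circ h$ at every negative rational. Then, on $\mathbb C\setminus K$, the function $1-\gamma_2M$ has no zero, $h$ is holomorphic and injective, $h$ takes no value in $\operatorname{supp}\nu$, and $M=N\circ h$.*

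*Proof.* *Continuation.* Let $F(z)=z/(1-\gamma_2M(z))$, and let $\rho$ be the probability measure $(1-\gamma_2)\delta_0+\gamma_2\mu$. Then
$$
\frac1{F(z)}=\int\frac{d\rho(t)}{z-t},\qquad h(z)=(1-\gamma_1)F(z)+\frac{\gamma_1}{\gamma_2}\big(F(z)-z\big).
$$
For nonreal $z$, the Cauchy–Schwarz inequality gives
$$
\frac{\operatorname{Im}F(z)}{\operatorname{Im}z}=\frac{\int|z-t|^{-2}\,d\rho(t)}{\big|\int(z-t)^{-1}\,d\rho(t)\big|^2}\ge1,
\qquad\text{and so}\qquad
\frac{\operatorname{Im}\big(zR(M(z))\big)}{\operatorname{Im}z}\ge1-\gamma_1>0. \tag{8}
$$
For $z<0$ we have $0<M(z)<1$, so $h(z)<0$. Thus $h$ maps the domain $\mathbb C\setminus[0,\infty)$ holomorphically into itself. By the identity theorem, $M=N\circ h$ on this domain. The definition of $h$ now gives
$$
z=g(h(z))\qquad\text{for all nonreal }z.
$$

*Injectivity.* Suppose that two distinct points of $\hat{\mathbb C}\setminus K$ have the same image. By the open mapping theorem, disjoint neighbourhoods of them have images that share a nonreal point $w\in\mathbb C$. The two resulting preimages of $w$ are nonreal, so both equal $g(w)$, a contradiction.

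Hence $h$ is injective on $\hat{\mathbb C}\setminus K$, and its only pole is $\infty$. A zero of $1-\gamma_2M$ would differ from $0$ and would be a finite pole of $h$, so there is none.

*The support of $\nu$.* On the open set $W=h(\mathbb C\setminus K)$, the function $M\circ h^{-1}$ is holomorphic. It equals $N$ at nonreal points, and by (8) it is real at real points. So $\operatorname{Im}N(x+iy)\to0$ as $y\downarrow0$, locally uniformly for $x\in W\cap\mathbb R$. Stieltjes inversion for the measure $t\,d\nu(t)$ gives $\nu(W\cap\mathbb R)=0$. Thus $W$ misses $\operatorname{supp}\nu$, and $M=N\circ h$ extends to $\mathbb C\setminus K$ by continuity. ∎

## 5. Proof of the Theorem

Fix an outcome for which the conclusion of Lemma 1 holds for all rational $s>0$. Let $U,f,\Gamma$ be as in the Theorem, and let $K$ be a compact set as in the definition of a surrounding contour.

We have $\int f\,d\nu_p\to\int f\,d\nu$, and the probability measures on $K$ form a weakly compact set. So it suffices to prove that $I_p(f,\Gamma)\to\int f\,d\nu$ along any subsequence on which $\mu_p$ converges weakly to some $\mu$.

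Along such a subsequence, $M_p\to M$ locally uniformly on $\mathbb C\setminus K$, and $N_p\to N$ locally uniformly on $(-\infty,0)$. Lemma 1 gives $M=N\circ h$ at the negative rationals, so Lemma 2 applies. In particular $1-\gamma_2M$ has no zero, so $h_p\to h$ and $h_p'\to h'$ locally uniformly on $\mathbb C\setminus K$.

Apply the argument principle between $\Gamma$ and a large circle. Since $h(z)\sim(1-\gamma_1)z$, the winding number of $h\circ\Gamma$ about a point $w\notin h(\Gamma)$ is
$$
\operatorname{Ind}(h\circ\Gamma,w)=1-\#\{z\text{ outside }\Gamma:\ h(z)=w\}. \tag{9}
$$
By Lemma 2, this is $1$ for $w\in\operatorname{supp}\nu$ and $0$ for $w=0=h(0)$.

**Main case: $h(\Gamma)\subset U$.** The integrand in (2) converges uniformly on $\Gamma$. Using $M=N\circ h$ and substituting $w=h(z)$, we obtain
$$
I_p(f,\Gamma)\to\frac1{2\pi i}\oint_{h\circ\Gamma}f(w)\Big(\frac1{\gamma_2}-N(w)\Big)\frac{dw}w
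=\frac1{2\pi i}\oint_{h\circ\Gamma}f(w)\left(\frac{1-\gamma_2}{\gamma_2\,w}+\int\frac{d\nu(t)}{w-t}\right)dw. \tag{10}
$$
By Cauchy's formula in the simply connected domain $U$ and the winding numbers just computed, this equals $\int f\,d\nu$.

**General case.** Condition (1) still allows the limit curve $h(\Gamma)$ to touch $\partial U$. We reduce to the main case by shrinking $\Gamma$, using the fact that a closed curve in $U$ has winding number $0$ about every point outside $U$.

Take a contour $\Gamma'$ strictly inside $\Gamma$ that still surrounds $K$, and let $w\in h(\Gamma')$. By injectivity and (9), $h\circ\Gamma$ winds once about $w$. So does $h_p\circ\Gamma$ for large $p$, and then (1) forces $w\in U$. Thus the main case applies to $\Gamma'$.

For large $p$, the function $h_p$ is holomorphic and zero-free on the closed region between $\Gamma'$ and $\Gamma$, because $h$ is. It maps both curves into $U$, so by the argument principle it takes no value outside $U$ in that region. The integrand in (2) is therefore holomorphic there, and
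$$
I_p(f,\Gamma)=I_p(f,\Gamma')\to\int f\,d\nu .
$$
This completes the proof. ∎

## 6. Complement: the condition on the contour

This section is not needed for the proof of the Theorem.

**Proposition.** *Assume (A1)–(A3).*

1. *If $U\supset\mathbb C\setminus(-\infty,0]$, then almost surely every surrounding contour satisfies (1). This covers the four functions $t$, $\log t$, $\log(1+st)$ with $s>0$, and $\log^2t$ treated in [1].*
2. *There is a deterministic open set $V\subset\mathbb C$ containing $(0,\infty)$ such that, almost surely, every surrounding contour in $V$ satisfies (1) with $U=H$.*
3. *If $f:\mathbb C\to\mathbb C$ is only assumed holomorphic on $H$ and (1) is omitted, the conclusion of the Theorem can fail.*

*Proof.* We work on the event of Section 5. For parts 1 and 2, it suffices to show that $h(\Gamma)\subset U$ for every subsequential limit $h$, since $h_p\to h$ uniformly on $\Gamma$.

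Let $L=\{\operatorname{Re}w\le0\}$. For $w\in L$, the number $R(N(w))$ is positive if $w$ is real, and finite and nonreal otherwise. So $g$ is continuous on $L$, and Lemma 2 gives
$$
h(z)=w\in L\quad\Longrightarrow\quad z=g(w). \tag{11}
$$

*Part 1.* If $h(z)\in(-\infty,0]$, then (11) gives $z\in(-\infty,0]$, so $z\notin\Gamma$.

*Part 2.* Since $g(w)\to\infty$ as $w\to\infty$, the set $g(L)$ is closed. Put $V=\mathbb C\setminus g(L)$. By (11), $h(\Gamma)\subset H$ whenever $\Gamma\subset V$.

It remains to check that $V\supset(0,\infty)$. Suppose that $g(w)=x>0$ with $w\in L$. Then $w$ is nonreal and $wR(N(w))=w^2/x$, so
$$
\frac{\operatorname{Im}\big(wR(N(w))\big)}{\operatorname{Im}w}=\frac{2\operatorname{Re}w}{x}\le0 .
$$
This contradicts (8), whose proof applies equally to $\nu$ in place of $\mu$.

*Part 3.* Take Gaussian samples with $C_1=C_2=I$ and $n_1=n_2=2p$. Let $f(w)=1/(1+w^2)$, defined arbitrarily at $\pm i$. Then
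$$
N(w)=\frac1{1-w},\qquad g(w)=\frac{w(1-2w)}{2-w},\qquad g(\pm i)=\frac{3\pm4i}5\in H .
$$
Let $\Gamma$ be a surrounding contour that also encloses these two points. By (11), $h\ne\pm i$ on and outside $\Gamma$. So (10) remains valid, and by (9) the curve $h\circ\Gamma$ winds once about each of $1,i,-i$ and not about $0$.

The integrand in (10) is
$$
\frac1{1+w^2}\Big(\frac1w+\frac1{w-1}\Big).
$$
Its four residues sum to zero, and its residue at $0$ is $1$. Hence $I_p(f,\Gamma)\to-1$ almost surely, whereas $\int f\,d\nu_p=\frac12$. ∎

## References

[1] R. Couillet, M. Tiomoko, S. Zozor, E. Moisan, Random matrix-improved estimation of covariance matrix distances, *J. Multivariate Anal.* 174 (2019), 104531. Statements are cited from arXiv:1810.04534.

[2] Z. D. Bai, Y. Q. Yin, Limit of the smallest eigenvalue of a large dimensional sample covariance matrix, *Ann. Probab.* 21 (1993), 1275–1294.

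[3] X. Mestre, Improved estimation of eigenvalues and eigenvectors of covariance matrices using their sample estimates, *IEEE Trans. Inform. Theory* 54 (2008), 5113–5129.

[4] R. Couillet, J. W. Silverstein, Z. D. Bai, M. Debbah, Eigen-inference for energy estimation of multiple sources, *IEEE Trans. Inform. Theory* 57 (2011), 2420–2439.

[5] R. Couillet, Z. Liao, *Random Matrix Methods for Machine Learning*, Cambridge University Press, 2022.

[6] J. W. Silverstein, Z. D. Bai, On the empirical distribution of eigenvalues of a class of large dimensional random matrices, *J. Multivariate Anal.* 54 (1995), 175–192.

[7] J. W. Silverstein, S.-I. Choi, Analysis of the limiting spectral distribution of large dimensional random matrices, *J. Multivariate Anal.* 54 (1995), 295–309.

[8] Z. D. Bai, J. W. Silverstein, No eigenvalues outside the support of the limiting spectral distribution of large-dimensional sample covariance matrices, *Ann. Probab.* 26 (1998), 316–345.

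[9] S. Zheng, Z. D. Bai, J. Yao, CLT for large dimensional general Fisher matrices and its applications in high-dimensional data analysis, arXiv:1405.1826.

[10] B. Deitmar, Estimation of population linear spectral statistics by Marchenko–Pastur inversion, arXiv:2504.03390.

[11] P. Yaskov, A short proof of the Marchenko–Pastur theorem, *C. R. Math. Acad. Sci. Paris* 354 (2016), 319–322; arXiv:1506.04922.

[12] C. Louart, R. Couillet, Concentration of measure and large random matrices with an application to sample covariance matrices, arXiv:1805.08295.

[13] P. Biane, Processes with free increments, *Math. Z.* 227 (1998), 143–174.

[14] C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics 1989*, London Math. Soc. Lecture Note Ser. 141, Cambridge University Press, 148–188.
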